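\documentclass[12pt]{iopart}
\newcommand{\cL}{{\cal L}}
\newcommand{\cU}{{\cal U}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cP}{{\cal P}}
\newcommand{\Ex}{{\bf E}}
\begin{document}

\title[Optimal branching rate for the Wigner function]
{Optimal branching rate of a stationary Markov process for the Wigner function on a lattice phase space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Wigner function on an \(N\)-site lattice can be evolved by independent Markov particles if the particles are allowed to branch. We determine how much branching is necessary. For particles with \(K\ge 36N^3\) states and Hamiltonians of unit spectral width, the least possible branching rate is \((K^{1/(N-1)}-1)^{-1/2}\), up to factors independent of both \(N\) and \(K\). We construct a process that attains this rate and has no vanishing points. The matching lower bound holds for every finite-state process that remains exact when the Hamiltonian is switched, however the quantum state is encoded. It follows, together with a bound on the long-time growth, that a population growing no faster than \(e^{\mu t}\) needs a memory of order \(\log N+N\log(1+\mu^{-2})\) bits per particle, and that this memory suffices.
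\end{abstract}

\maketitle

\section{Introduction}

A stochastic description of quantum mechanics is most useful when its sample paths can be generated one at a time, by rules that do not refer to the solution. The Wigner function [1] is a natural starting point, since it obeys a linear equation on phase space. Neither the function nor the kernel of this equation is positive, however, and every particle description has to pay for this in some way.

On the lattice phase space \(Z_N\times Z_N\), Cohendet et al.\ [2] obtained a Markov process whose transition probabilities depend on the whole distribution. Hashimoto, Horibe and Hayashi [3] removed this dependence by attaching a phase factor to each particle. Their particles are independent and follow stationary rules, but they branch and vanish. How often this happens was left as an open problem.

The same cost appears in later work. In the signed particle method for the continuous Wigner equation [4], the known variance bounds grow exponentially in time [5]. The growth is controlled in practice by annihilating particles [6], which gives up their independence. For circuits, the cost of sampling is bounded by the negativity of a quasiprobability representation [7]. In continuous time, any generator with negative rates can be represented by particles and antiparticles [8]. L\'oio et al.\ [9] applied this to spin systems and reduced the particle production by optimizing over a gauge freedom. Slezak et al.\ [10] extended the method to arbitrary operator frames, expressed its cost by a growth rate that depends on the frame and the gauge, and found the best gauge for a frame of signed Pauli strings. These works evaluate or optimize the rate within a chosen representation. They do not determine how small it can be made by changing the representation.

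Some restrictions on all representations are known. Hardy [11] showed that an exact classical model has infinitely many states, and Montina [12] showed that a Markovian one needs \(2N-2\) continuous variables. Both results concern models without branching. The theorem of Dmitriev and Dynkin [13] on the eigenvalues of stochastic matrices forces a branching rate at least of order \(1/K\) for particles with \(K\) states, but this bound does not grow with \(N\).

In this paper we find the optimal rate. If \(\gamma_*(N,K)\) is the infimum of the branching rate over all exact processes with at most \(K\) states, in units of the spectral width of the Hamiltonian, then
\begin{equation}
c\,\Phi(K)\le\gamma_*(N,K)\le C\,\Phi(K),\qquad
\Phi(K)\equiv\frac{1}{\sqrt{K^{1/(N-1)}-1}},
\label{main}
\end{equation}
for all \(N\ge2\) and \(K\ge36N^3\). Here and below \(c\) and \(C\) are positive absolute constants, which may change from line to line. The population in the process of [3] can grow at a rate of order \(N\). Our process has a rate of order \(\sqrt{N/\log N}\) when \(K\) is polynomial in \(N\), and of order \(K^{-1/(2N-2)}\) when \(K\) is large. The main part of the work is the lower bound, in which Montina's dimension \(2N-2\) appears as an exact exponent.

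\section{Stationary Markov process with the least branching}

\subsection{Wigner function on a lattice}

We put \(\hbar=1\) and \(\omega=e^{2\pi i/N}\). For odd \(N\), the Fano matrices and the Wigner function are
\begin{equation}
\fl
\Delta(m,n)|k\rangle=\omega^{2n(m-k)}|2m-k\rangle,\qquad
\rho(m,n)=\frac1N{\rm Tr}[\rho\Delta(m,n)],
\label{fano}
\end{equation}
where \(k,m,n\in Z_N\). The Fano matrices are Hermitian and unitary, and \(\rho=\sum\rho(m,n)\Delta(m,n)\). Reproducing the Wigner function is therefore the same as reproducing \(\rho\). We work with matrices, so our results also hold for even \(N\).

The Hermitian matrices form a real Euclidean space with \(\langle F,G\rangle={\rm Tr}[FG]\) and norm \(\|F\|\). Its traceless subspace is denoted by \(V\). We write \(\|\cdot\|_p\) for the Schatten norms of a linear map, so that \(\|\cdot\|_\infty\) is the operator norm. The quantum Liouville equation is
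\begin{equation}
\dot\rho=\cL_H\rho\equiv-i[H,\rho].
\end{equation}
The map \(\cL_H\) is antisymmetric. Its operator norm is the spectral width \(w(H)\), the difference between the largest and smallest eigenvalues of \(H\). We fix the unit of time by calling \(H\) {\it admissible} if \(w(H)\le1\).

\subsection{Growth in the phase factor process}
\label{sec:old}

We first estimate the growth of the process of [3]. Let \(L(\xi,\eta)=N^{-1}\langle\Delta(\xi),\cL_H\Delta(\eta)\rangle\) for phase points \(\xi,\eta\). A particle with phase \(\alpha\) contributes \(\cos\alpha\) to the Wigner function at its position. Let \(a(\xi)\) be the mean of the sum of \(|\cos\alpha|\) over the particles at \(\xi\).

The phase rotation in [3] multiplies \(\cos\alpha\) by a positive factor that exactly compensates for departing particles. Branching and vanishing preserve the contribution of a particle, so they cannot decrease \(a\). Jumps of a particle from \(\eta\) deliver a mean contribution \(L(\xi,\eta)\cos\alpha\) to \(\xi\) per unit time. The triangle inequality then gives
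\begin{equation}
\dot a(\xi)\ge\sum_\eta|L(\xi,\eta)|\,a(\eta).
\label{old}
\end{equation}

Let \(N\) be an odd prime and take the admissible Hamiltonian \(H=\Delta(0,0)/2\). From Eq.~(\ref{fano}),
\[
L(m,n;m',n')=\frac1N\sin\frac{4\pi(nm'-mn')}{N}.
\]
The row and column of the origin vanish. Every other column has absolute sum \(\sum_{k=0}^{N-1}|\sin(2\pi k/N)|=\cot(\pi/2N)\). Since \(\rho(0,0)\le1/N\) and \(\sum\rho(m,n)=1\), the mean number of particles is at least
\begin{equation}
(1-1/N)\exp[\,t\cot(\pi/2N)\,]
\end{equation}
for every initial state. The exponent is about \(2Nt/\pi\).

\subsection{Processes with finitely many states}

Let a particle have a set \(\Omega\) of \(K\) states, which includes its position and all its internal variables. A particle in the state \(x\) contributes a Hermitian matrix \(F_x\) to \(\rho\). These matrices do not depend on \(H\) and are otherwise arbitrary.

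Particles jump, branch and vanish independently. The rates are measurable functions of the current Hamiltonian alone, so the process is stationary when \(H\) is constant. The mean occupation numbers obey \(\dot\varphi=A_H\varphi\), where the off-diagonal entries of \(A_H\) are non-negative.

A {\it schedule} \(S\) is a finite sequence of admissible Hamiltonians, each applied for some time. We denote its total duration by \(t_S\), the propagator of \(\varphi\) by \(M_S\), and the propagator of \(\rho\) by \(\cU_S\). The process is {\it exact} if for every density matrix \(\rho\) there is an initial population \(\varphi\ge0\) such that
\begin{equation}
\cU_S\rho=\sum_x(M_S\varphi)_xF_x\qquad\mbox{for all schedules }S.
\label{exact}
\end{equation}
Clearly \(K\ge N^2\). We call an exact process a {\it frame process} if
\begin{equation}
\sum_yA_H(y,x)F_y=\cL_HF_x
\label{frame}
\end{equation}
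for all \(x\) and all admissible \(H\). This says that the rules for each constant Hamiltonian are correct from every starting point, as they are in [3,10]. Correctness under switching is then automatic. We do not assume Eq.~(\ref{frame}) in general.

The {\it branching rate} is the largest net rate at which one particle produces others,
\begin{equation}
\gamma=\sup_{w(H)\le1}\ \max_x\sum_yA_H(y,x).
\end{equation}
Signed chains such as those of [8--10], run without annihilation, are included by counting the sign as part of the state. For them \(\gamma\) is the supremum over \(H\) of the rate called \(V_{\max}\) in [10].

A state with a large rate might be visited rarely, so we also consider the long-time behavior. The {\it growth exponent} \(\lambda\) is the infimum of the numbers \(\mu\) for which \(e^{-\mu t_S}M_S\) is bounded over all schedules. The growth exponent for constant Hamiltonians, \(\lambda_0\), is the supremum of the real parts of the eigenvalues of the matrices \(A_H\). We have \(0\le\lambda_0\le\lambda\le\gamma\).

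We prove three statements for all \(N\ge2\). The first two give Eq.~(\ref{main}).

\medskip\noindent
{\bf (A)} For \(K\ge36N^3\) there is a frame process with at most \(K\) states, no vanishing, and \(\gamma\le C\Phi(K)\).

\medskip\noindent
{\bf (B)} Every exact process with \(K\) states has \(\gamma\ge c\,\Phi(K)\).

\medskip\noindent
{\bf (C)} Every exact process with \(K\) states has \(\lambda\ge c\,\Phi(K^{12})\). Every frame process with \(K\) states has \(\lambda_0\ge c\,\Phi(K^{12})\).

\subsection{Generator of the Markov process}
\label{sec:gen}

We use the duality that underlies polyhedral Lyapunov functions [14]. Suppose that there are \(b,\gamma>0\) such that, for every Hermitian \(O\) and admissible \(H\),
\begin{eqnarray}
\max_y\langle O,F_y\rangle\ge b\|O\|_\infty,\label{c1}\\
\langle O,\cL_HF_x\rangle\le\gamma\langle O,F_x\rangle
\quad\mbox{whenever \(x\) attains this maximum.}\label{c2}
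\end{eqnarray}
By Eq.~(\ref{c1}), the convex hull of the \(F_x\) contains the trace norm ball of radius \(b\). Every density matrix can thus be written as
\begin{equation}
\rho=b^{-1}\sum_xp_xF_x
\label{init}
\end{equation}
with a probability distribution \(p\). By Eq.~(\ref{c2}), any linear functional that is non-positive on all the differences \(F_y-F_x\) is non-positive on \(\cL_HF_x-\gamma F_x\). Farkas' lemma gives
\begin{equation}
\cL_HF_x=\gamma F_x+\sum_{y\ne x}q_H(y,x)(F_y-F_x),\qquad q_H(y,x)\ge0.
\label{rates}
\end{equation}
The solution of least Euclidean norm is measurable in \(H\). Let a particle jump from \(x\) to \(y\) at the rate \(q_H(y,x)\) and split into two copies at the rate \(\gamma\). Then Eq.~(\ref{rates}) is Eq.~(\ref{frame}), and we have a frame process with branching rate \(\gamma\). It remains to choose the \(F_x\).

\medskip\noindent
{\it The case \(K\ge64^{N-1}\).}
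Define an acute angle \(\theta\) by \(\sin(\theta/2)=(2/K)^{1/(2N-2)}\). This number is at most \(\sqrt2/8\), so \(\theta<\pi/8\). Take a maximal set of unit vectors with mutual angles \(\arccos|\langle u|v\rangle|>\theta\). The balls of radius \(\theta/2\) around them in projective space are disjoint and have normalized measure \(\sin^{2N-2}(\theta/2)\). Hence there are at most \(K/2\) vectors. We take
\begin{equation}
F_{\pm,u}=\pm|u\rangle\langle u|.
\end{equation}

Let \(\|O\|_\infty=1\). By maximality some \(u\) is within the angle \(\theta\) of an eigenvector of \(O\) with eigenvalue \(\pm1\). So Eq.~(\ref{c1}) holds with \(b=\cos^2\theta-\sin^2\theta=\cos2\theta\). In a maximizing vector \(u\), the variance of \(O\) is at most \(1-\cos^22\theta\), and that of \(H\) is at most \(1/4\). The uncertainty relation gives \(|\langle u|[O,H]|u\rangle|\le\sin2\theta\). Thus Eq.~(\ref{c2}) holds with
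\begin{equation}
\gamma=\tan2\theta\le4\sqrt2\sin(\theta/2)\le8K^{-1/(2N-2)}\le8\,\Phi(K).
\end{equation}

\medskip\noindent
{\it The case \(36N^3\le K<64^{N-1}\).}
We combine dyads, used for circuits in [15], with a standard block approximation of the ball [16]. Regard \({\bf C}^N\) as \({\bf R}^{2N}\) and divide the coordinates into \(r=\lceil2N/k\rceil\) blocks of size at most \(k\). In each block take a maximal set of unit vectors with mutual distances greater than 1. It has at most \(3^k\) elements by comparison of volumes, and every unit vector of the block has inner product at least \(1/2\) with one of them. The union of these sets therefore satisfies
\begin{equation}
\max_u{\rm Re}\langle u|\psi\rangle\ge\frac{\|\psi\|}{2\sqrt r}\qquad\mbox{for all }\psi\in{\bf C}^N.
\label{net}
\end{equation}
For \(u,v\) in the union we take
\begin{equation}
F_{u,v}=\frac12(|u\rangle\langle v|+|v\rangle\langle u|),\qquad
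\langle O,F_{u,v}\rangle={\rm Re}\langle u|O|v\rangle.
\end{equation}

Applying Eq.~(\ref{net}) twice gives Eq.~(\ref{c1}) with \(b=1/(4r)\). If \((u,v)\) attains the maximum \(a\), then Eq.~(\ref{net}) gives \(\|Ou\|,\|Ov\|\le2a\sqrt r\). After a shift of the energy we have \(\|H\|_\infty\le1/2\), and
\[
\langle O,\cL_HF_{u,v}\rangle\le\|Hu\|\,\|Ov\|+\|Ou\|\,\|Hv\|\le2a\sqrt r.
\]
So Eq.~(\ref{c2}) holds with \(\gamma=2\sqrt r\), and there are at most \(4N^29^k\) states.

Choose \(k=\lfloor\log_9(K/4N^2)\rfloor\). In the present range \(K/4N^2\ge\max(9,K^{1/3})\), so \(\frac16\log_9K\le k\le2N\). Also \(K^{1/(N-1)}-1\le64(\log K)/(N-1)\). Hence \(\gamma\le C\sqrt{N/\log K}\le C\Phi(K)\), which completes the proof of (A).

\subsection{Normal form of an exact process}

We turn to the lower bounds. In a general process the contributions \(F_x\) may be large and cancel almost completely. We first replace them by matrices for which this does not happen.

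Let \(\nu\) be a norm on \({\bf R}^\Omega\) such that \(\nu(\varphi)=\nu(|\varphi|)\) and \(\nu(M_S\varphi)\le e^{\mu t_S}\nu(\varphi)\) for all \(S\). For \(\mu=\gamma\) we can take the \(\ell^1\) norm. For any \(\mu>\lambda\) we can take
\[
\nu(\varphi)=\sup_Se^{-\mu t_S}\sum_x(M_S|\varphi|)_x,
\]
where the empty schedule is included.

Let \(R\) be the linear span of all the populations \(M_S\varphi\) occurring in Eq.~(\ref{exact}), and let \(f(\varphi)\) be the traceless part of \(\sum\varphi_xF_x\). The space \(R\) is invariant under every \(M_S\), the map \(f\) is not zero on it, and
\begin{equation}
f(M_S\varphi)=\cU_Sf(\varphi),\qquad\varphi\in R.
\label{inter}
\end{equation}

Give a family \(P=(P_x)\in{\bf R}^\Omega\otimes V\) the norm \(\nu((\|P_x\|)_x)\). Multiply all the \(F_x\) by one constant, which preserves Eq.~(\ref{inter}), so that the functional \(\sum\langle P_x,F_x\rangle\) has norm 1 on the subspace \(R\otimes V\). Fix \(P\in R\otimes V\) of norm 1 at which it equals 1. The Hahn--Banach theorem extends the functional to the whole space with the same norm. This gives \(G_x\in V\) with
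\[
\fl
\sum_x\varphi_xG_x=f(\varphi)\quad(\varphi\in R),\qquad
\sum_x|\varphi_x|\,\|G_x\|\le\nu(\varphi)\quad(\varphi\in{\bf R}^\Omega).
\]
Put \(p_x=\|P_x\|\) and \(g_x=\|G_x\|\). Then \(1=\sum\langle P_x,G_x\rangle\le\sum p_xg_x\le\nu(p)=1\). Hence \(\sum p_xg_x=1\), and there are unit vectors \(\hat G_x\in V\) with \(P_x=p_x\hat G_x\) and \(G_x=g_x\hat G_x\).

Each component of \(P\) in a basis of \(V\) belongs to \(R\). Applying Eq.~(\ref{inter}) to these components, we obtain for every linear map \(\Lambda\) of \(V\)
\begin{equation}
\sum_{x,y}g_yM_S(y,x)p_x\langle\Lambda\hat G_x,\hat G_y\rangle
=\sum_xp_xg_x\langle\Lambda\hat G_x,\cU_S\hat G_x\rangle.
\label{normal}
\end{equation}
The weights on the left have sum at most \(\nu(M_Sp)\le e^{\mu t_S}\). For every admissible \(H\), every \(t\ge0\) and every \(\Lambda\), it follows that
\begin{equation}
\max_{x,y}|\langle\Lambda\hat G_x,\hat G_y\rangle|
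\ge e^{-\mu t}\min_x\langle\Lambda\hat G_x,e^{t\cL_H}\hat G_x\rangle.
\label{pair}
\end{equation}

For a frame process, Eq.~(\ref{pair}) can be obtained for any \(\mu>\lambda_0\). In this case write the traceless part of \(F_x\) itself as \(g_x\hat G_x\). For a given \(H\), let \(z_x>0\) be the column sums of \(\int_0^\infty e^{t(A_H-\mu)}dt\). They satisfy \(\sum_yz_ye^{tA_H}(y,x)\le e^{\mu t}z_x\). If \(x\) maximizes \(g_x/z_x\), then \(g_x>0\) and
\[
\fl
\sum_ye^{tA_H}(y,x)g_y\le e^{\mu t}g_x,\qquad
\sum_ye^{tA_H}(y,x)g_y\hat G_y=g_xe^{t\cL_H}\hat G_x,
\]
where the second relation is the integrated form of Eq.~(\ref{frame}). Taking the inner product with \(\Lambda\hat G_x\) gives Eq.~(\ref{pair}). In both cases the unit vectors \(\hat G_x\) do not depend on \(H\).

\subsection{Lower bound for the growth exponent}
\label{sec:growth}

We test the process with random Hamiltonians. Let \(B\) be a standard Gaussian vector in \(V\) and put \(H=B/\sqrt{2N}\). The standard estimate \(\Ex\|B\|_\infty\le C\sqrt N\) for Gaussian Hermitian matrices [17] gives
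\[
\Ex\,w(H)\le C_0
\]
with an absolute constant \(C_0\).

For \(F\in V\), define a linear map \(\cJ_F\) of \(V\) by \(\cJ_FB=\cL_HF\). Let \(a_{jk}\) be the squared differences of the eigenvalues of \(F\). Apart from zeros, the squared singular values of \(\cJ_F\) are \(a_{jk}/2N\), twice for each pair \(j<k\). We have \(\sum_{j<k}a_{jk}=N\|F\|^2\) and \(a_{jk}\le2\|F\|^2\).

The squared distances \(a,a',a''\) between three points on a line satisfy \(a^2+a'^2+a''^2=2(aa'+a'a''+a''a)\). We sum this over all triples of eigenvalues. Each pair lies in \(N-2\) triples and two different pairs lie in at most one common triple, so
\[
(N-2)\sum_{j<k}a_{jk}^2\le\Big(\sum_{j<k}a_{jk}\Big)^2-\sum_{j<k}a_{jk}^2.
\]
With \(d\equiv2N-2\), we conclude that
\begin{equation}
\|\cJ_F\|_2=\|F\|,\qquad
\|\cJ_F\|_\infty^2\le\frac{\|F\|^2}{N},\qquad
\|\cJ_F\|_4^4\le\frac{\|F\|^4}{d}.
\label{schatten}
\end{equation}

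Let \(\|F\|=1\), let \(\sigma_i\) be the singular values of \(\cJ_F\), and fix \(Q\in V\) and \(\beta>0\). A Gaussian integration and the concavity of the logarithm give
\[
\Ex\,e^{-\beta\|\cJ_FB-Q\|^2/2}\le\prod_i(1+\beta\sigma_i^2)^{-1/2}\le(1+\beta/N)^{-N/2}.
\]
Markov's inequality with \(\beta=N/r^2\) yields
\begin{equation}
{\rm Prob}[\,\|\cL_HF-Q\|\le r\,]\le(\sqrt e\,r)^N.
\label{ball}
\end{equation}

We now draw two conclusions from Eq.~(\ref{pair}). Suppose first that \(K\le e^N\), and consider the three conditions
\[
\fl
w(H)\le10C_0,\qquad
\min_x\|\cL_H\hat G_x\|\ge e^{-2},\qquad
\max_{x,y}|\langle\cL_H\hat G_x,\hat G_y\rangle|\le\sqrt{\frac{8\log K}{N}}.
\]
The first fails with probability at most \(1/10\). By Eq.~(\ref{ball}), the second fails with probability at most \(e^{-N/2}\le1/e\). The third concerns \(K^2\) centered Gaussian variables of variance at most \(1/N\), and fails with probability at most \(2/K^2\le1/8\). So some \(H\) satisfies all three, and \(H'=H/10C_0\) is admissible. In the eigenbasis of \(H'\), with energy differences \(\epsilon_{jk}\), we have for \(0\le t\le1\)
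\[
\langle\cL_{H'}F,e^{t\cL_{H'}}F\rangle
=\sum_{j,k}|F_{jk}|^2\epsilon_{jk}\sin(\epsilon_{jk}t)\ge\frac t2\|\cL_{H'}F\|^2.
\]
Using Eq.~(\ref{pair}) for \(H'\) with \(\Lambda=\cL_{H'}\) and \(t=1/(1+\mu)\), we obtain
\begin{equation}
1+\mu\ge c\sqrt{N/\log K}.
\label{coarse}
\end{equation}
For \(K>e^N\) this inequality is trivial.

Next let \(K\) be arbitrary and put \(\tau=\mu^{1/3}\). With probability at least \(1/2\) we have \(w(H)\le2C_0\). In that event we apply Eq.~(\ref{pair}) to \(H/2C_0\) with \(t=2C_0\tau\) and \(\Lambda=e^{\tau\cL_H}\). It gives \(x,y\) and a sign such that \(\|e^{\tau\cL_H}\hat G_x\mp\hat G_y\|^2\le4C_0\mu\tau\). The exponential differs from \(1+\tau\cL_H\) by at most \(2C_0^2\tau^2\), so
\[
\|\cL_H\hat G_x-(\pm\hat G_y-\hat G_x)/\tau\|\le C\mu^{1/3}.
\]
Summing Eq.~(\ref{ball}) over the \(2K^2\) choices gives \(1/2\le2K^2(C\mu^{1/3})^N\), that is,
\begin{equation}
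\mu\ge cK^{-6/N}.
\label{weak}
\end{equation}

If \(\log K\le c_1N\) with a sufficiently small absolute constant \(c_1\), Eq.~(\ref{coarse}) gives \(\mu\ge c\sqrt{N/\log K}\ge c\,\Phi(K)\). Letting \(\mu\) decrease to \(\lambda\) or \(\lambda_0\) proves both (B) and (C) in this range. Otherwise \(K^{1/(N-1)}\ge e^{c_1}\), so that
\[
\Phi(K^{12})\le CK^{-6/N},\qquad\Phi(K)\le CK^{-1/d}.
\]
Then Eq.~(\ref{weak}) completes the proof of (C), and in particular \(\gamma>0\). For (B) it remains to show that
\begin{equation}
\gamma\ge cK^{-1/d}.
\label{goal}
\end{equation}

\subsection{Information produced by a random pulse}

To obtain the exact exponent we measure the information held by a particle at each resolution. Let \(Y\) be a bounded random vector in \(V\) and \(Z\) an independent standard Gaussian vector. For \(s>0\) put \(\sigma^2=s/d\), \(Q=Y+\sigma Z\) and
\[
j_Y(s)=\frac2d\,I(Y;Q),\qquad
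\varepsilon_Y(s)=\Ex\|Y-\Ex[Y|Q]\|^2,
\]
where \(I\) is the mutual information in natural units. If \(Y\) takes at most \(K+1\) values, then
\begin{equation}
0\le j_Y(s)\le\frac2d\log(K+1).
\label{cap}
\end{equation}
Guo, Shamai and Verd\'u [18] proved that the derivative of \(I(Y;Q)\) with respect to \(\sigma^{-2}\) is \(\varepsilon_Y/2\). In our notation,
\begin{equation}
-j_Y'(s)=\varepsilon_Y(s)/s^2.
\label{immse}
\end{equation}

For any two bounded random vectors \(Y,Y'\) on the same probability space and any \(u>0\), we have
\begin{equation}
j_{Y'}(s+u)\le j_Y(s)+\Ex\|Y'-Y\|^2/u.
\label{cont}
\end{equation}
To see this, put \(W=Y'-Y\), \(Q_1=Y+\sqrt{s/d}\,Z_1\) and \(Q_2=W+\sqrt{u/d}\,Z_2\), with independent noises. Data processing and the independence of the noises give
\[
I(Y';Q_1+Q_2)\le I(Y,W;Q_1,Q_2)\le I(Y;Q_1)+I(W;Q_2).
\]
The last term is at most \(d\,\Ex\|W\|^2/2u\), by the capacity bound for a Gaussian channel.

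A {\it pulse} of strength \(\tau\) is the random rotation \(e^{\tau\cL_H}\) with \(H=B/\sqrt{2N}\). It is realized by applying the admissible Hamiltonian \(H/w(H)\) for the time \(\tau w(H)\), whose mean is at most \(C_0\tau\). Let \(F\) be a random vector in \(V\), independent of \(B\), with \(\|F\|\le1\) and \(\Ex\|F\|^2\ge1-\delta\). We bound \(\varepsilon_Y\) from below for \(Y=e^{\tau\cL_H}F\), following the proof of the van Trees inequality [19].

For fixed \(F\), Duhamel's formula gives the Jacobian of \(B\mapsto Y\) as
\[
D=\tau\cJ_Y\cP,\qquad\cP=\frac1\tau\int_0^\tau e^{t\cL_H}dt.
\]
Here \(\|\cP\|_\infty\le1\), \(\|\cP-1\|_\infty\le\tau w(H)/2\) and \(\|Y-F\|\le\tau w(H)\). Since \(\cJ_Y\cP-\cJ_F=\cJ_{Y-F}\cP+\cJ_F(\cP-1)\), Eq.~(\ref{schatten}) and H\"older's inequality give
\begin{equation}
\fl
{\rm tr}(\cJ_F^TD)\ge\tau\Big(\|F\|^2-\frac32\tau w(H)\Big),\qquad
\|\cJ_FD^T\|_2\le\tau\|\cJ_F\|_4\|\cJ_Y\|_4\le\frac{\tau}{\sqrt d}.
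\label{jac}
\end{equation}

Given \(F\), the joint density of \((B,Q)\) is proportional to \(\exp(-\|B\|^2/2-\|Q-Y\|^2/2\sigma^2)\). Its logarithmic gradient in \(B\) is \(-B+D^TZ/\sigma\). Put \(\hat Y=\Ex[Y|Q]\), which is a function of \(Q\) alone. At fixed \(F\) and \(Q\), the bounded vector field \(B\mapsto\cJ_F^T(Y-\hat Y)\) has divergence \({\rm tr}(\cJ_F^TD)\). Integration by parts in \(B\) gives
\[
\Ex\,{\rm tr}(\cJ_F^TD)=\Ex\langle Y-\hat Y,\ \cJ_FB-\cJ_FD^TZ/\sigma\rangle.
\]
Since \(Z\) is independent of \((F,B)\), the second vector on the right has mean square
\[
\Ex\|F\|^2+\sigma^{-2}\Ex\|\cJ_FD^T\|_2^2\le1+\tau^2/s.
\]
The Schwarz inequality and Eq.~(\ref{jac}) now yield
\[
\varepsilon_Y(s)\ge\frac{\tau^2(1-\delta-\frac32C_0\tau)_+^2}{1+\tau^2/s}
\ge s\Big(1-2\delta-3C_0\tau-\frac{s}{\tau^2}\Big),
\]
where \((\cdot)_+\) is the positive part. Integrating Eq.~(\ref{immse}), we obtain for \(0<s'<s''\)
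\begin{equation}
j_Y(s')-j_Y(s'')\ge(1-2\delta-3C_0\tau)\log\frac{s''}{s'}-\frac{s''}{\tau^2}.
\label{pulse}
\end{equation}

\subsection{Lower bound for the branching rate}

We interleave pulses of many strengths, so that a particle has to hold information at all resolutions at once. Inputs spread over many time scales have been used in a similar way for memory lower bounds in the theory of data streams [20,21].

In proving Eq.~(\ref{goal}) we may assume \(6\gamma^2\le1\). Let \(\ell\) be the largest integer with \(6^\ell\gamma^2\le1\), and for \(0\le k\le\ell\) put
\[
s_k=6^k\gamma^2,\qquad u_k=5^k\gamma^2,\qquad\tau_k=\min(3^k\gamma,\,2^{k-\ell}).
\]
Consider a random schedule with \(n=2\cdot4^\ell\) steps. Step \(i\) consists of one pulse of strength \(\tau_k\) for each \(k\le\ell\) such that \(4^k\) divides \(i\). All pulses are independent. The total duration \(T\) has mean at most \(C_0\sum_kn4^{-k}3^k\gamma\le4C_0n\gamma\). Thus
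\begin{equation}
2\gamma\,\Ex T\le\delta\equiv8C_0n\gamma^2\le16C_0(2/3)^\ell.
\label{delta}
\end{equation}

We use the normal form with the \(\ell^1\) norm and \(\mu=\gamma\). Then \(p\) is a probability distribution, \(\|G_x\|\le1\) for all \(x\), and \(\|G_x\|=1\) when \(p_x>0\). The matrix \(A_H-\gamma\) generates a Markov chain with killing. We send a killed particle to one extra state, for which \(G=0\), and start the chain from \(p\) independently of the schedule. Let \(X_i\) be its state after step \(i\), and let \(\cU_i\) be the rotation performed by that step. Applying Eq.~(\ref{normal}) to each realization of the schedule, with \(\Lambda=\cU_n\cdots\cU_1\), gives
\begin{equation}
\Ex\langle\cU_n\cdots\cU_1G_{X_0},G_{X_n}\rangle=\Ex\,e^{-\gamma T}\ge e^{-\delta/2}.
\label{corr}
\end{equation}

Let \({\cal F}_i\) be the history of the pulses and the chain up to step \(i\), and define
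\[
Y_i=\Ex[(\cU_n\cdots\cU_{i+1})^{-1}G_{X_n}\,|\,{\cal F}_i],\qquad h_i=\Ex\|Y_i\|^2.
\]
Later pulses are independent of \({\cal F}_i\), so \(Y_i\) is a function of \(X_i\) by the Markov property. It takes at most \(K+1\) values and \(\|Y_i\|\le1\). The vectors \((\cU_i\cdots\cU_1)^{-1}Y_i\) form a martingale. The orthogonality of its increments gives, for \(i'\le i\),
\begin{equation}
\Ex\|Y_i-\cU_i\cdots\cU_{i'+1}Y_{i'}\|^2=h_i-h_{i'}.
\label{mart}
\end{equation}
The left side of Eq.~(\ref{corr}) equals \(\Ex\langle G_{X_0},Y_0\rangle\le\sqrt{h_0}\). Hence \(1-\delta\le h_0\le\cdots\le h_n\le1\).

Put \(\kappa=2\delta/n=16C_0\gamma^2\), and fix an index \(i\) that minimizes \(h_i-\kappa i\). Comparison with the index \(n\) gives \(\kappa(n-i)\le\delta\), so \(i\ge4^\ell\). Comparison with any \(i'\le i\) gives \(h_i-h_{i'}\le\kappa(i-i')\). We write
\[
Y=Y_i,\qquad Y^{(k)}=\cU_i\cdots\cU_{i-4^k+1}Y_{i-4^k}.
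\]
By Eq.~(\ref{mart}),
\begin{equation}
\Ex\|Y-Y^{(k)}\|^2/u_k\le16C_0(4/5)^k.
\label{close}
\end{equation}

The \(4^k\) steps in \(Y^{(k)}\) contain a pulse of strength \(\tau_k\). We move it to the left end of the product by conjugating its Hamiltonian with the later pulses. The Gaussian distribution is invariant under conjugation, so the new Hamiltonian has the same distribution and is still independent of the other pulses and of \(Y_{i-4^k}\). Thus \(Y^{(k)}=e^{\tau_k\cL_H}F\), where \(F\) is independent of \(H\), \(\|F\|\le1\) and \(\Ex\|F\|^2\ge1-\delta\). So Eq.~(\ref{pulse}) applies to \(Y^{(k)}\).

For \(k<\ell\), take \(s'=s_k+u_k\) and \(s''=s_{k+1}-u_k\). The definitions give
\[
\fl
\log6-2(5/6)^k\le\log\frac{s''}{s'}\le\log6,\qquad
\frac{s''}{\tau_k^2}\le6(2/3)^k+6(2/3)^{\ell-k}.
\]
We use Eq.~(\ref{cont}) once in each direction, together with Eq.~(\ref{close}), and then use Eqs.~(\ref{pulse}) and (\ref{delta}). This gives
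\begin{eqnarray*}
j_Y(s_k)-j_Y(s_{k+1})&\ge&j_{Y^{(k)}}(s')-j_{Y^{(k)}}(s'')-32C_0(4/5)^k\\
&\ge&\log6-C\,[\,(5/6)^k+(2/3)^{\ell-k}\,].
\end{eqnarray*}
The sum of the error terms over \(k\) is bounded independently of \(\ell\) and \(N\). Summing over \(0\le k<\ell\) and using Eq.~(\ref{cap}) and \(6^{\ell+1}\gamma^2>1\), we find
\begin{equation}
\frac2d\log(K+1)\ge\ell\log6-C\ge2\log\frac1\gamma-\log6-C.
\end{equation}
This is Eq.~(\ref{goal}), and (B) is proved.

\subsection{Memory of a particle and depolarizing noise}

Solving (A) for \(K\) shows that \(\gamma\le\mu\) is attained once \(K\ge\max\{36N^3,(1+C/\mu^2)^{N-1}\}\). Conversely, \(\lambda\le\mu\) requires \(K\ge N^2\) and, by (C), \(K^{12}\ge(1+c/\mu^2)^{N-1}\). The least number of states therefore satisfies
\begin{equation}
c\le\frac{\log K_{\min}}{\log N+N\log(1+\mu^{-2})}\le C
\label{bits}
\end{equation}
for all \(N\ge2\) and \(\mu>0\). This holds whether \(\mu\) bounds \(\gamma\), \(\lambda\) or, among frame processes, \(\lambda_0\).

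The result also gives a noise threshold. Suppose that an ordinary Markov chain with \(K\) states reproduces
\[
\dot\rho=-i[H,\rho]-\mu(\rho-1/N)
\]
for all initial states and schedules. Adding \(\mu\) to its generators gives a process with \(\gamma=\mu\) that satisfies Eq.~(\ref{inter}). This equation and \(K\ge N^2\) are all that the lower bound uses, so \(\mu\ge c\,\Phi(K)\). Conversely, the jump chain of section~\ref{sec:gen} reproduces this noisy evolution with \(\mu=\gamma\) if each \(F_x\) is replaced by \(1/N+(F_x-{\rm Tr}[F_x]/N)/b\). For \(K\ge36N^3\), the weakest such noise that permits a description by a \(K\)-state chain is thus of order \(\Phi(K)\).

\section{Construction procedure}

We collect the steps needed to run the process of section~\ref{sec:gen}.

\subsection{Preparation}

\noindent
{\bf 1-1)} Choose \(K\) and the corresponding matrices \(F_x\). This fixes \(b\) and \(\gamma\) for all admissible Hamiltonians.

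\medskip\noindent
{\bf 1-2)} Find an initial distribution \(p\) from Eq.~(\ref{init}).

\medskip\noindent
{\bf 1-3)} Find the rates from Eq.~(\ref{rates}). This is one linear program for each visited state. It does not involve \(\rho\) or the eigenvectors of \(H\).

\subsection{Rules of the process}

\noindent
{\bf 2-1)} A particle jumps from \(x\) to \(y\) at the rate \(q_H(y,x)\).

\medskip\noindent
{\bf 2-2)} It splits into two copies at the rate \(\gamma\) and never vanishes. As this rate is the same in all states, the splitting may be replaced by the common factor \(e^{\gamma t}\).

\subsection{Simulation}

\noindent
{\bf 3-1)} Draw \(X_0\) from \(p\) and follow rule 2-1) up to the time \(t\).

\medskip\noindent
{\bf 3-2)} Average over independent paths to obtain
\begin{equation}
\rho(m,n;t)=\frac{e^{\gamma t}}{bN}\,\Ex\,{\rm Tr}[\Delta(m,n)F_{X_t}].
\end{equation}
The trace lies in \([-1,1]\), since every \(F_x\) has trace norm at most 1. It takes the place of \(\cos\alpha\) in [3]. A standard deviation \(\epsilon\) for \(N\rho(m,n;t)\) is reached with \(\lceil e^{2\gamma t}/(b\epsilon)^2\rceil\) paths.

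\medskip
As an illustration of Eq.~(\ref{rates}), take the example of [3], with \(N=3\), \(H={\rm diag}(1,0,-1)\) and \(|\psi\rangle=(1,\sqrt2,1)^T/2\). Here \(|L(0,n;0,n')|=2/\sqrt3\) for \(n\ne n'\). By Eq.~(\ref{old}), the phase factor process has at least \(\frac12e^{4t/\sqrt3}\) particles on average.

For this diagonal Hamiltonian the rates can be written in closed form, using the regular polygons of [13]. Let \(\theta=2\pi/M\) with an integer \(M\ge3\), and take the dyads
\[
F_{jk,l}=\frac12(e^{-il\theta}|j\rangle\langle k|+e^{il\theta}|k\rangle\langle j|),\qquad j\ge k,\quad l\in Z_M,
\]
where \(j,k\in\{1,0,-1\}\). The initial state is a positive combination of those with \(l=0\), and
\[
\cL_HF_{jk,l}=(j-k)\Big\{\tan\frac\theta2\,F_{jk,l}+\frac{F_{jk,l+1}-F_{jk,l}}{\sin\theta}\Big\}.
\]
The largest splitting rate is \(2\tan(\pi/M)\). For \(M=12\) it is \(4-2\sqrt3\approx0.54\), compared with \(4/\sqrt3\approx2.31\). These states are adapted to one Hamiltonian, which is why the rate falls like \(1/K\). For states that serve all Hamiltonians on three sites, Eq.~(\ref{main}) shows that the optimal decrease is \(K^{-1/4}\).

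\section{Summary}

We have constructed stationary Markov processes for the lattice Wigner function whose particles are independent, never vanish, and branch as rarely as desired. With \(K\) states per particle the branching rate is of order \((K^{1/(N-1)}-1)^{-1/2}\). No exact process with the same number of states improves on this by more than an absolute constant, whatever frame, gauge or encoding it uses. The memory needed for a given long-time growth is determined up to a constant factor by Eq.~(\ref{bits}).

The lower bounds refer to the worst case over all Hamiltonians of a given spectral width. They do not exclude smaller rates for a restricted class, such as local Hamiltonians, or for methods in which particles annihilate each other. We have not determined the best constants in Eq.~(\ref{main}), or whether \(K^{12}\) can be replaced by \(K\) in (C).

\end{document}
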